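\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\XX}{\mathbb X}
\newcommand{\NN}{\mathbb N}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\IR}{I\mathsf{R}}
\newcommand{\IL}{I\mathsf{L}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\tL}{{\otimes}\mathsf{L}}
\newcommand{\tR}{{\otimes}\mathsf{R}}
\newcommand{\hL}{{/}\mathsf{L}}
\newcommand{\hR}{{/}\mathsf{R}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\use}{\operatorname{use}}
\newcommand{\birth}{\operatorname{birth}}
\newcommand{\call}{\operatorname{call}}
\newcommand{\seq}[3]{{#1}\mid{#2}\vdash{#3}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
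\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Nets, braids, and skew monoidal closed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The morphisms of the free skew monoidal closed category on a category are described explicitly, as are those of its braided and symmetric variants, and of the three corresponding structures without internal homs. A morphism is a function from negative to positive vertices, with ordered fibres and, in the braided case, with labels in a free group. The data which occur are characterized by conditions of scope and acyclicity, together with one equation in the free group. No restriction is placed on units, and no quotient is taken. It follows that each of the six free structures admits a faithful structure-preserving functor into a category of modules over a monoid, and has a word problem solvable in polynomial time. The case with neither braiding nor homs is the coherence theorem of Lack and Street.
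\end{abstract}

\maketitle

\section{Introduction}

Artin \cite{Artin} solved the word problem for braids by letting them act on a free group. The action is faithful, and one can say exactly which automorphisms occur: the generators $z_1,\dots,z_n$ must go to conjugates $a_1,\dots,a_n$ of the generators, taken in some order, and the single equation
$$a_1a_2\cdots a_n=z_1z_2\cdots z_n$$
must hold. This is a model of what a coherence theorem can provide, namely a complete invariant together with a description of its values.

For closed categories the natural invariant is the graph of Kelly and Mac~Lane \cite{KM}, which pairs off the occurrences of the generating objects. Their theorem says that canonical maps in a symmetric monoidal closed category are determined by their graphs, provided that the objects involved are ``proper'', a condition on where the unit may occur. Without such a condition it is false. Linking the units as well gives a description of the free structure only modulo a rewiring relation \cite{BCST,Hughes}, and for $*$-autonomous categories the resulting word problem is PSPACE-complete \cite{HH}.

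In the skew monoidal categories of Szlach\'anyi \cite{Sz}, the associativity and unit maps need not be invertible. Lack and Street \cite{LS} constructed the free skew monoidal category on one object, and proved that it admits a faithful structure-preserving functor to the category $\mathbf\Delta_\bot$ of non-empty finite ordinals and maps preserving order and bottom element. Bourke and Lack \cite{BLfree} then gave an explicit test for a map of ordinals to be in the image. Many examples, however, have more structure. They are often closed \cite{Street,Bourke}, and often braided or symmetric in the sense of \cite{BLbraid}; a recent symmetric example is the category of Gray-categories \cite{BLobbia}.

Some of these richer structures have been treated by proof theory. Following the sequent calculus of Uustalu, Veltri, and Zeilberger \cite{UVZ}, normal forms for derivations were found in the symmetric case by Veltri \cite{Vsym}, and in the closed case by Uustalu, Veltri, and Wan \cite{UVW}; see also \cite{Vmulti,VW}. These normal forms decide equality of maps. To our knowledge, however, there has been no analogue of the faithful functor of \cite{LS} or the test of \cite{BLfree} in the presence of internal homs, and no coherence theorem of any kind for braided skew monoidal categories, closed or not.

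Our main goal is to supply all of these at once. Theorem~\ref{thm:main} identifies the morphisms of the free skew monoidal closed category, whether planar, braided, or symmetric, with combinatorial objects which we call \emph{nets}, and does the same for the free structures without homs. A net is a Kelly--Mac~Lane graph in which the units are linked too. In the skew setting these extra links are invariants of the morphism, so that neither properness nor rewiring is needed. The three cases differ only in how an equation like Artin's is imposed. Corollary~\ref{cor:faithful} gives a faithful functor in each of the six cases, and Theorem~\ref{thm:poly} solves each word problem in polynomial time. We do not treat skew closed categories with no tensor product, or right adjoints to the functors $A\otimes-$.

Several ingredients are borrowed. The sequent calculus is that of \cite{UVZ,UVW}, with the exchange rule of \cite{Vsym} replaced by a braid, and the induction proving uniqueness follows the pattern of \cite{KM}. Conditions of scope and acyclicity are familiar from proof nets \cite{Girard,Lamarche}, and equations in a free group from the Lambek calculus \cite{Pentus}. Our model combines the skew monoidal categories of modules in \cite{BLbraid} with the crossed $G$-sets of \cite{FY}, in the relational form of Hasegawa \cite{Hrel}, who has also used crossed $G$-sets to interpret a braided lambda calculus \cite{Hlam}.

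The paper is arranged as follows. Section~\ref{sect:axioms} contains the axioms and some of their consequences, and Section~\ref{sect:artin} the form of Artin's theorem that we need. In Section~\ref{sect:derivations} we show that every morphism has a cut-free derivation. Nets are defined in Section~\ref{sect:nets}, and in Section~\ref{sect:model} we use the model to see that the net of a derivation depends only on the morphism derived. The main theorem is proved in Section~\ref{sect:free}. Finally, Section~\ref{sect:consequences} deals with composition, with the word problem, and with the case where there are no homs.

\section{Axioms, variants, and freeness}\label{sect:axioms}

We write tensor products as juxtaposition. A \emph{skew monoidal category} has a tensor product functor, an object $I$, and natural maps $\alpha\colon(AB)C\to A(BC)$, $\lambda\colon IA\to A$, and $\rho\colon A\to AI$, satisfying
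\begin{gather}
\alpha\circ\alpha=(1\alpha)\circ\alpha\circ(\alpha1),\qquad \alpha\circ\rho=1\rho,\label{eq:S1}\\
\lambda\circ\alpha=\lambda1,\qquad \lambda_I\circ\rho_I=1,\label{eq:S2}\\
(1\lambda)\circ\alpha\circ(\rho1)=1.\label{eq:S3}
\end{gather}
It is \emph{closed} if each functor $-\otimes B$ has a chosen right adjoint $-/B$. The counit is written $\ev\colon(C/B)B\to C$.

A \emph{braiding} \cite{BLbraid} is a natural isomorphism $s\colon(YA)B\to(YB)A$ for which the following equations hold between maps with domain $((YA)B)C$:
\begin{gather}
s\circ(s1)\circ s=(s1)\circ s\circ(s1),\label{eq:B1}\\
s\circ\alpha=(\alpha1)\circ s\circ(s1),\qquad s\circ(\alpha1)=\alpha\circ(s1)\circ s,\label{eq:B2}\\
(1s)\circ\alpha\circ(\alpha1)=\alpha\circ(\alpha1)\circ s.\label{eq:B3}
\end{gather}
It is a \emph{symmetry} if $s\circ s=1$. By \cite[Section~2]{BLbraid}, every braiding satisfies
\begin{equation}\label{eq:B4}
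s\circ\rho=\rho1,\qquad s\circ(\rho1)=\rho.
\end{equation}

We treat three cases together: the \emph{planar} case, in which there is no braiding, the \emph{braided} case, and the \emph{symmetric} case. Fix a small category $\XX$, whose objects we call \emph{atoms}. Let $\F$ be the free skew monoidal closed category of the relevant kind on $\XX$, with respect to functors preserving all structure strictly. Its objects are the \emph{words} formed from $I$ and the atoms using $\otimes$ and $/$. Its morphisms are generated from identities, the arrows of $\XX$, and $\alpha,\lambda,\rho,s^{\pm1},\ev$, by composing, tensoring, and transposing maps $AB\to C$ to maps $A\to C/B$.

Let $\F_0$ be the corresponding free structure without homs. All arguments will be given for $\F$. They apply to $\F_0$ on deleting every mention of $/$.

For a list $\Gamma=B_1,\dots,B_n$ of objects, write $Y\Gamma$ for $(\cdots(YB_1)\cdots)B_n$; this is functorial in $Y$. A \emph{braid} $\beta\colon\Gamma\to\Gamma'$ means a braid on $n$ strands rearranging $\Gamma$ into $\Gamma'$ in the braided case, a permutation doing so in the symmetric case, and an identity in the planar case. We write $\beta+\gamma$ for two braids side by side. Interpreting a positive crossing as $s$, we obtain from \eqref{eq:B1} and naturality an isomorphism $\beta\colon Y\Gamma\to Y\Gamma'$, natural in $Y$.

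Define $\alpha_\Gamma\colon(YA)\Gamma\to Y(A\Gamma)$ by $\alpha_\varnothing=1$ and $\alpha_{\Gamma,B}=\alpha\circ(\alpha_\Gamma B)$. A morphism $h\colon I\Theta\to B$ then determines maps
$$\widehat h=(Yh)\circ\alpha_\Theta\circ(\rho_Y\Theta)\colon Y\Theta\to YB,$$
natural in $Y$. The next lemma records laws of the associated skew multicategory \cite{BLmulti,BLbraid}.

\begin{lemma}\label{lem:hat}
Let $h\colon I\Theta\to B$.
\begin{enumerate}[(a)]
\item $\widehat{1_I}=\rho$. If $h=f\circ(\lambda\Gamma)$ with $f\colon A\Gamma\to B$, then $\widehat h=(Yf)\circ\alpha_\Gamma$. In particular $\widehat\lambda=1$.
\item $\lambda\circ\widehat h=h$.
\item If $k=g\circ(\widehat h\Delta')$ with $g\colon I\Delta B\Delta'\to D$, then $\widehat k=\widehat g\circ(\widehat h\Delta')$.
\item $\widehat{h\circ\beta}=\widehat h\circ\beta$ for each braid $\beta\colon\Theta'\to\Theta$.
\item Let $\beta\colon\Delta,B,\Delta'\to\Delta_1,B,\Delta_1'$ be a braid with a strand joining the displayed copies of $B$. Let $\beta'$ be obtained by replacing this strand with parallel strands, one for each member of $\Theta$. Then $\beta\circ(\widehat h\Delta')=(\widehat h\Delta_1')\circ\beta'$.
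\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from naturality and \eqref{eq:S3}. For (b), iterating the first equation of \eqref{eq:S2} gives $\lambda\circ\alpha_\Theta=\lambda\Theta$, and so $\lambda\circ\widehat h=h\circ((\lambda_I\circ\rho_I)\Theta)=h$.

Iterating the pentagon gives $(Y\alpha_\Theta)\circ\alpha_\Theta\circ(\alpha\Theta)=\alpha\circ\alpha_\Theta$. Together with $\alpha\circ\rho=1\rho$, this yields
$$(Y\widehat h)\circ\alpha_\Theta=\alpha\circ\widehat h\colon (YA)\Theta\to Y(AB).$$
Taking $A=I\Delta$, and using naturality and the formula $\alpha_{\Gamma,\Gamma'}=\alpha_{\Gamma'}\circ(\alpha_\Gamma\Gamma')$, we obtain (c).

It suffices to prove (d) and (e) for a single positive crossing. Then (d) is \eqref{eq:B3} and naturality. In (e), a crossing not involving $B$ commutes with $\widehat h$ by naturality. Otherwise a strand has to be moved past each factor of $\widehat h$. It passes $\rho$ by \eqref{eq:B4}, each $\alpha$ by \eqref{eq:B2}, and $Yh$ by naturality of $s$.
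\end{proof}

\section{Braids and free groups}\label{sect:artin}

Let $\Gamma$ be a list of distinct generators of a free group $F$, which may have other generators as well, and write $\prod\Gamma$ for their product. Given a braid $\beta\colon\Gamma\to\Gamma'$, colour each strand at its source by its generator. Propagate the colours so that a positive crossing turns adjacent colours $(a,b)$ into $(aba^{-1},a)$, and a negative crossing does the inverse. Let $\beta^\sharp$ be the automorphism of $F$ which sends each member of $\Gamma$ to the final colour of its strand, and fixes the other generators. Then
$$\textstyle\beta^\sharp(\prod\Gamma')=\prod\Gamma,\qquad(\gamma\circ\beta)^\sharp=\beta^\sharp\circ\gamma^\sharp .$$
This applies to the braided case; in the other two cases we put $\beta^\sharp=1$.

The following is Artin's theorem, except that $F$ is allowed extra generators. Since these will matter, we repeat his argument for existence.

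\begin{lemma}\label{lem:artin}
In the braided case, let $\Gamma'$ be a rearrangement of $\Gamma$, and for each $z\in\Gamma$ let $a_z\in F$ be conjugate to $z$. If the product of the $a_z$ in the order $\Gamma'$ is $\prod\Gamma$, then there is a unique braid $\beta\colon\Gamma\to\Gamma'$ with $\beta^\sharp(z)=a_z$ for all $z\in\Gamma$.
\end{lemma}

\begin{proof}
Uniqueness is the faithfulness of Artin's action \cite{Artin,Birman}. For existence, write the $a_z$, in the order $\Gamma'$, as reduced words $c_i=w_iy_iw_i^{-1}$ with $y_i$ a generator and $1\le i\le n$. Crossings act invertibly on such lists and preserve the product. It is therefore enough to show that either the list is $\Gamma$, or some crossing decreases the total length of the $w_i$.

Let $u_i$ be the reduced form of $w_i^{-1}w_{i+1}$. If no $u_i$ begins with $y_i^{-1}$ or ends with $y_{i+1}^{-1}$, then $w_1y_1u_1y_2\cdots y_nw_n^{-1}$ is reduced. As it has length $n$, all the $w_i$ are empty and the list is $\Gamma$. Suppose that $u_i$ begins with $y_i^{-1}$. Since $w_i^{-1}$ does not, it must have been cancelled completely, and $w_{i+1}=w_iy_i^{-1}v$ as a reduced word. Then $c_ic_{i+1}c_i^{-1}$ is the conjugate of $y_{i+1}$ by $w_iv$, so a positive crossing decreases the length. Similarly, if $u_i$ ends with $y_{i+1}^{-1}$, then $w_i=w_{i+1}y_{i+1}v$, and a negative crossing replaces $w_i$ by $w_{i+1}v$.
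\end{proof}

\section{Derivations}\label{sect:derivations}

A \emph{sequent} $\seq S\Gamma C$ consists of a \emph{stoup} $S$, which is either a word or empty (written $-$), a list $\Gamma$ of words called the \emph{context}, and a word $C$. A \emph{map} for it is a morphism $S\Gamma\to C$ in $\F$, where an empty stoup is read as $I$. Thus the maps for $\seq A{}C$ are the morphisms $A\to C$. The following rules construct maps; in them $\xi\colon X\to Y$ is an arrow of $\XX$ and $\beta\colon\Gamma\to\Gamma'$ is a braid.
$$\small
\begin{array}{l|l|l|l}
&\text{premises}&\text{conclusion}&\text{value}\\ \hline
\ax&&\seq X{}Y&\xi\\
\IR&&\seq -{}I&1_I\\
\IL&f\colon\seq-\Gamma C&\seq I\Gamma C&f\\
\pass&f\colon\seq A\Gamma C&\seq-{A,\Gamma}C&f\circ(\lambda\Gamma)\\
\tL&f\colon\seq A{B,\Gamma}C&\seq{AB}\Gamma C&f\\
\hL&h\colon\seq-\Theta B,\ \ f\colon\seq A\Gamma C&\seq{A/B}{\Theta,\Gamma}C&f\circ((\ev\circ\widehat h)\Gamma)\\
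\hR&f\colon\seq S{\Gamma,B}A&\seq S\Gamma{A/B}&\text{transpose of }f\\
\tR&f\colon\seq S\Gamma A,\ \ h\colon\seq-\Theta B&\seq S{\Gamma,\Theta}{AB}&\widehat h\circ(f\Theta)\\
\br&f\colon\seq S{\Gamma'}C&\seq S\Gamma C&f\circ\beta
\end{array}$$
We call $f$ the \emph{main} premise and $h$ the \emph{side} premise. The \emph{left rules} are $\IL$, $\pass$, $\tL$, and $\hL$. A left rule or $\br$ acts on its main premise by precomposition with some morphism $u$. If a list $\Delta$ is appended to the contexts of the main premise and the conclusion, the rule still applies, and $u$ is replaced by $u\Delta$.

The \emph{size} of a sequent is the length of its context plus twice the number of occurrences in it of atoms, $I$, $\otimes$, and $/$. For every rule but $\br$, the premises are smaller than the conclusion.

In the planar case the next result is in \cite{UVW}.

\begin{proposition}\label{prop:cut}
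Every map for a sequent is the value of a derivation.
\end{proposition}

\begin{proof}
We first show that derivable maps are closed under two \emph{cuts}:
\begin{itemize}
\item[(C1)] from $f\colon\seq S\Gamma A$ and $g\colon\seq A\Delta C$, form $g\circ(f\Delta)\colon\seq S{\Gamma,\Delta}C$;
\item[(C2)] from $h\colon\seq-\Theta A$ and $g\colon\seq S{\Delta,A,\Delta'}C$, form $g\circ(\widehat h\Delta')\colon\seq S{\Delta,\Theta,\Delta'}C$.
\end{itemize}
The induction is on the length of $A$; for fixed $A$ we prove (C1) before (C2), each by induction on the number of rules in the two derivations.

For (C1), if $f$ ends with a left rule or $\br$, we cut its main premise against $g$ and apply that rule afterwards. If $g$ ends with $\br$, $\tR$, or $\hR$, we likewise cut $f$ against its main premise, using naturality. In the remaining cases both derivations end with a rule introducing $A$. If $A$ is an atom, we compose two arrows of $\XX$. If $A=I$, then $f=1_I$ and the premise of $g$ is the required derivation. If $f=\tR(f',h)$ and $g=\tL(g')$, with $A=A'B$, then
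$$g\circ(f\Delta)=g'\circ(f'B\Delta)\circ(\widehat h\Delta),$$
which is (C1) on $A'$ followed by (C2) on $B$. If $f=\hR(f')$ and $g=\hL(h,g')$, with $A=A'/B$ and $\Delta=\Theta,\Delta'$, then $\ev\circ(fB)=f'$, and so
$$g\circ(f\Delta)=g'\circ(f'\Delta')\circ(\widehat h\Delta').$$
This is again (C1) on $A'$ followed by (C2) on $B$.

For (C2), consider the last rule of $g$. If it is $\pass$ applied to this occurrence of $A$, with premise $g'$, then the cut equals $g'\circ(h\Delta')$ by Lemma~\ref{lem:hat}(b), and (C1) applies. If it is $\br$, the cut moves to the premise by Lemma~\ref{lem:hat}(e). Otherwise $A$ lies in the context of one premise. The cut moves to that premise, by naturality if it is the main one, and by Lemma~\ref{lem:hat}(c) if it is the side one.

We now use Lemma~\ref{lem:hat}(a) repeatedly. The tensor product of derivable morphisms $f$ and $g$ is $\tL(\tR(f,\pass\,g))$. Identities are derivable by induction, since $1_I=\IL(\IR)$ and $1_{A/B}=\hR(\hL(\pass\,1_B,1_A))$. Applying $\tR$ with side premises $\pass\,1_B$ then derives the identity as a map for any sequent $\seq S\Gamma{S\Gamma}$. By (C1), it remains only to derive the morphisms of $\F$. With $1$ denoting suitable identities, we have
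\begin{gather*}
\lambda=\tL(\IL(\pass\,1)),\qquad\rho=\tR(1,\IR),\qquad\alpha=\tL(\tL(\tR(1,\pass\,1))),\\
s^{\pm1}=\tL(\tL(\br\,1)),\qquad\ev=\tL(\hL(\pass\,1,1)).
\end{gather*}
Composites are given by (C1). To transpose $AB\to C$, cut it against the identity for $\seq AB{AB}$ and apply $\hR$.
\end{proof}

\section{Nets}\label{sect:nets}

\subsection{Words as trees}

The \emph{vertices} of a word are the occurrences in it of $I$ and of atoms, and its \emph{head} is the leftmost vertex. For a vertex $v$, let $W(v)$ be the largest subword with head $v$. It has the form
$$W(v)=(\cdots(v*_1B_1)\cdots)*_kB_k,$$
where each $*_i$ is $\otimes$ or $/$. The heads of $B_1,\dots,B_k$, in this order, are the \emph{children} of $v$, and $v$ is their \emph{parent}.

Fix a sequent $\seq S\Gamma C$. Write $o$ for the head of $C$, and $\iota$ for the head of $S$ if $S$ is non-empty. Each vertex is either an \emph{input} or an \emph{output}. The vertex $o$ is an output, while $\iota$ and the heads of the members of $\Gamma$ are inputs. A child is of the same kind as its parent if $*_i$ is $\otimes$, and of the opposite kind if $*_i$ is $/$.

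The inputs other than $\iota$ are called \emph{variables}. A variable is \emph{bound} if it has a parent, and \emph{free} otherwise. We identify $\Gamma$ with the list of free variables, and write $F$ for the free group on all the variables.

\subsection{Definition of a net}

A \emph{net} on the sequent consists of the following data, subject to conditions (N1)--(N5) below:
\begin{itemize}
\item a function $\phi$ from inputs to outputs, with a linear order on each fibre;
\item for each output which is an atom $Y$, an arrow of $\XX$ with codomain $Y$;
\item for each variable $x$, a conjugate $a_x$ of $x$ in $F$, called its \emph{label}.
\end{itemize}
In the planar and symmetric cases we require $a_x=x$. The first condition is:
\begin{itemize}
\item[(N1)] If $S$ is non-empty, $\iota$ is the first element of the fibre of $o$. The fibre of an atom has a last element, which is an atom and is the domain of the given arrow. All other elements of fibres are occurrences of $I$.
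\end{itemize}

We introduce \emph{events}: $\use(x)$ for each variable $x$, $\birth(y)$ for each bound variable $y$, and $\call(q)$ for each output $q\ne o$. For a vertex $v$, let $K(v)$ list the births and calls of its children, from the last child to the first. For an output $p$ with fibre $x_1<\dots<x_m$, put
$$L(p)=\use(x_1),K(x_1),\dots,\use(x_m),K(x_m),\qquad R(p)=K(p),$$
omitting $\use(x_1)$ if $x_1=\iota$. The events in these two lists are said to occur \emph{at} $p$. Each event occurs at exactly one output.
\begin{itemize}
\item[(N2)] Joining $p$ to $q$ whenever $\call(q)$ occurs at $p$ makes the outputs into a tree with root $o$.
\end{itemize}
Write $p\le q$ if $p$ lies on the path from $o$ to $q$. Put $U(\use(x))=\{x\}$, and let $U(\call(q))$ be the set of variables $x$ with $q\le\phi(x)$. As $e$ runs through the uses and calls at $p$, the sets $U(e)$ partition the set of variables $x$ with $p\le\phi(x)$.
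\begin{itemize}
\item[(N3)] If a bound variable $y$ is born at $p$ and occurs in the reduced word $a_x$, then $p\le\phi(x)$.
\end{itemize}
In this situation we draw an edge from $\birth(y)$ to the event $e$ at $p$ with $x\in U(e)$. Notice that $x$ always occurs in $a_x$. We also draw an edge from each entry of $L(p)$ or $R(p)$ to the next entry of the same list.
\begin{itemize}
\item[(N4)] These edges form no directed cycle.
\end{itemize}
Give $\use(x)$ the weight $a_x$, give $\birth(y)$ the weight $y^{-1}$, and give $\call(q)$ the weight $w(q)$. Here $w(p)\in F$ is defined recursively as the product of the weights of $L(p)$ in order, followed by those of $R(p)$ in reverse order.
\begin{itemize}
\item[(N5)] In the planar and braided cases, $w(o)=\prod\Gamma$.
\end{itemize}
When fully expanded, $w(o)$ has one factor $a_x$ for each variable $x$, and one factor $y^{-1}$ for each bound variable $y$. The order of the factors $a_x$ is the \emph{reading order} of the variables.

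\begin{example}
For $\seq{(II)I}{}I$ the inputs are $\iota$ and its children $y,z$, and $o$ is the only output. Condition (N5) reads $a_ya_z=yz$ or $a_za_y=yz$, according to the order of the fibre. So there is one planar net and there are two symmetric ones. By Lemma~\ref{lem:artin}, there is one braided net for each braid on two strands.
\end{example}

\begin{example}
Put $X^*=I/X$ and consider $\seq-{X^{***}}{X^{***}}$. Call the vertices $i_0,i_1,i_2,x$ on the left and $j_0,j_1,j_2,x'$ on the right. There are symmetric nets with $x'\mapsto x$ and with
$$i_0\mapsto j_0,\ \ j_1\mapsto i_1,\ \ i_2\mapsto j_2\qquad\text{or}\qquad j_1\mapsto j_0,\ \ i_0\mapsto j_2,\ \ i_2\mapsto i_1 .$$
They are the skew counterparts of the identity and of the canonical composite $X^{***}\to X^*\to X^{***}$, the standard pair of maps which Kelly--Mac~Lane graphs fail to distinguish.
\end{example}

\subsection{The net of a derivation}

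The vertices of the conclusion of a rule are those of its premises, with one more in the case of $\IL$. We assign data to derivations as follows.
\begin{itemize}
\item For $\ax$, send the input to the output and record $\xi$. For $\IR$ there are no inputs.
\item For $\IL$, insert $\iota$ at the start of the fibre of $o$.
\item For $\pass$, the head of the old stoup becomes a free variable $x$; put $a_x=x$.
\item For $\tL$ and $\hR$, keep the data. The head $y$ of $B$ becomes bound.
\item For $\hL$ and $\tR$, take the disjoint union of the data of the premises. Write $q$ for the head of $B$.
\item For $\br$, apply $\beta^\sharp$ to every label. We write $\beta^*N$ for the result of doing this to $N$.
\end{itemize}
In every case the data of the premises can be recovered from those of the conclusion, given the instance of the rule.

The rule $\IL$ changes no list of events. The rules $\pass$, $\tL$, and $\hL$ add $\use(x)$, $\birth(y)$, and $\call(q)$ respectively to the front of $L(o)$. The rules $\hR$ and $\tR$ add $\birth(y)$ and $\call(q)$ to the front of $R(o)$. If $w'$ is the value of $w(o)$ in the main premise, then for these five rules, in the order just listed, $w(o)$ is
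\begin{equation}\label{eq:weights}
xw',\qquad y^{-1}w',\qquad w(q)w',\qquad w'y^{-1},\qquad w'w(q).
\end{equation}

\begin{proposition}\label{prop:sound}
The data assigned to a derivation form a net.
\end{proposition}

\begin{proof}
We use induction. Conditions (N1) and (N2) are clear, and (N5) follows from \eqref{eq:weights} and $\beta^\sharp(\prod\Gamma')=\prod\Gamma$. The only new instances of (N3) concern a newly bound variable, which is born at $o$, so they hold. The new event receives no edge, and every new edge starts from it, so (N4) is preserved. Finally, for each bound variable $y$ the automorphism $\beta^\sharp$ maps the subgroup generated by the other generators onto itself. Thus $\br$ does not affect which bound variables occur in a label.
\end{proof}

\subsection{Combing}

For the sake of an induction, we define a \emph{wide net} in the same way as a net, except that in the braided case $F$ may have extra generators besides the variables. These play no part in (N3). The operation $\beta^*$ takes wide nets to wide nets, by the proof above.

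Let $N$ be a wide net, and let $\Gamma^N$ list its free variables in reading order. Let $\pi$ be the endomorphism of $F$ which sends the bound variables to $1$ and fixes the other generators. We define a braid $b(N)\colon\Gamma\to\Gamma^N$. In the symmetric case it is the evident permutation. Otherwise, applying $\pi$ to (N5) shows that the product of the $\pi(a_z)$ in the order $\Gamma^N$ is $\prod\Gamma$. In the planar case this says that $\Gamma^N=\Gamma$, and $b(N)$ is the identity. In the braided case Lemma~\ref{lem:artin} gives a unique $b(N)$ with $b(N)^\sharp(z)=\pi(a_z)$ for all $z\in\Gamma$.

Call $N$ \emph{combed} if $b(N)$ is an identity; equivalently, if $\Gamma^N=\Gamma$ and $\pi(a_z)=z$ for all $z\in\Gamma$. Since $\pi$ commutes with $\beta^\sharp$, we have
\begin{equation}\label{eq:comb}
b(\beta^*N)=b(N)\circ\beta .
\end{equation}
In particular $(b(N)^{-1})^*N$ is always combed. If $N$ is obtained by $\pass$, $\hL$, or $\tR$ from a main premise $N'$ and side premise $N''$, then by \eqref{eq:weights} the braid $b(N)$ is respectively
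\begin{equation}\label{eq:sum}
1+b(N'),\qquad b(N'')+b(N'),\qquad b(N')+b(N'').
\end{equation}

\section{Crossed sets and modules}\label{sect:model}

Let $G$ be a free group of countably infinite rank in the braided case, and the trivial group otherwise. A \emph{crossed $G$-set} is a $G$-set $A$ with a \emph{degree} function $|\cdot|\colon A\to G$ satisfying $|ga|=g|a|g^{-1}$. Let $\V$ be the category of crossed $G$-sets, whose morphisms are the $G$-invariant relations which relate only elements of equal degree. It is braided monoidal \cite{FY,Hrel}: the tensor product is the cartesian product with $|(a,b)|=|a||b|$, and the braiding is $(a,b)\mapsto(|a|b,a)$. It is symmetric when $G$ is trivial. It is also closed, with $C/B$ the $G$-set $C\times B$ with degree $|c||b|^{-1}$; transposition just regroups the coordinates of a relation.

A \emph{letter} is a triple $(n,g_1,g_2)\in\NN\times G\times G$, with \emph{number} $n$ and degree $g_2$. We let $G$ act on letters by
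$$g(n,g_1,g_2)=(n,gg_1,gg_2g^{-1}).$$
This action is free and preserves numbers. The free monoid $M$ on the letters, with the letterwise action and the multiplicative degree, is a monoid in $\V$.

Let $\V^M$ be the category of left $M$-modules in $\V$. By \cite[Example~2.3]{BLbraid} it is braided skew monoidal, and symmetric if $\V$ is. The tensor product is that of $\V$, with $M$ acting on the first factor, and the unit is $M$. The map $\lambda$ is the action, $\rho$ inserts the empty string, $\alpha$ comes from $\V$, and $s$ is the braiding of the last two factors. The category is closed, with $M$ acting on $C/B$ through $C$.

Send an atom $X$ to the free module $M\times\XX_X$, where $\XX_X$ is the set of arrows with codomain $X$, with trivial action and degree. Let arrows of $\XX$ act by composition. This determines a structure-preserving functor
$$E\colon\F\to\V^M.$$

An element $e$ of $E(A)$ consists of a string $e_v\in M$ for each vertex $v$ of $A$, together with an arrow into each vertex which is an atom. We call this a \emph{state}. The group $G$ acts at every vertex, and $M$ acts at the head. We write $|e|_v$ for the degree of the restriction of $e$ to $W(v)$.

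For a map $f$ for a sequent, let $\sem f$ be the set of states on the vertices of the sequent which are related by $E(f)$, the empty string being used for an empty stoup. (These are analogous to the experiments of \cite{Girard}.) Since $E(\widehat h)$ is the product of an identity with the relation $\sem h$, the rules act on states as follows.
\begin{itemize}
\item For $\ax$, the two vertices carry the same string, and carry arrows $\eta$ and $\xi\circ\eta$. For $\IR$, the vertex carries the empty string.
\item For $\IL$, any $m\in M$ is placed at $\iota$, and $e_o$ is replaced by $me_o$.
\item The rules $\pass$, $\tL$, and $\hR$ leave the set of states unchanged.
\item For $\hL$ and $\tR$, a state is a pair of states, one for each premise.
\item For $\br$, we have $e\in\sem{f\circ\beta}$ just when $\beta(e)\in\sem f$. The state $\beta(e)$ is obtained by acting on each $W(z)$, for $z\in\Gamma$, by some $g_z\in G$. The degrees change in the same way as the colours in Section~\ref{sect:artin}.
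\end{itemize}

Given a net $N$, a \emph{framing} of a state $e$ is a family of elements $t_v\in G$, indexed by the vertices, such that:
\begin{itemize}
\item[(F1)] $t_o=t_\iota=1$, and $t_q=t_v$ whenever $q$ is an output with parent $v$.
\item[(F2)] If $p$ is an output with fibre $x_1<\dots<x_m$, then $t_pe_p=(t_{x_1}e_{x_1})\cdots(t_{x_m}e_{x_m})$. If $p$ is an atom, the arrow of $e$ at $p$ is the arrow of $e$ at $x_m$ followed by the arrow of $N$ at $p$.
\item[(F3)] $\theta(a_x)=t_x|e|_xt_x^{-1}$ for every variable $x$. Here $\theta\colon F\to G$ is the homomorphism with $\theta(z)=|e|_z$ for free $z$, and $\theta(y)=t_v|e|_yt_v^{-1}$ for bound $y$ with parent $v$.
\end{itemize}
Call $e$ \emph{generic} if the inputs carry single letters with distinct numbers, and those inputs which are atoms carry identity arrows.

\begin{lemma}\label{lem:states}
Suppose that a derivation has value $f$ and net $N$.
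\begin{enumerate}[(a)]
\item Every $e\in\sem f$ has a framing.
\item For each homomorphism $\theta_0\colon F\to G$, there is a generic $e\in\sem f$ having a framing with $\theta=\theta_0$. The numbers of its letters may be prescribed, as may the degree $g$ of the stoup if the stoup is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are by induction on the derivation.

(a) For $\ax$ and $\IR$, take every $t_v=1$. For the other rules apart from $\br$, keep the framings of the premises, putting $t_\iota=1$ in the case of $\IL$. Any vertex which acquires a parent acquires $\iota$ or $o$, where $t$ is $1$, so (F1) holds and $\theta$ keeps its old values. The new variable $x$ in $\pass$ has $t_x=1$ and $a_x=x$, so it satisfies (F3).

For $\br$, let $t'$ be a framing of $e'=\beta(e)$, with homomorphism $\theta'$. Put $t_v=t'_vg_z$ if $v$ lies in $W(z)$ with $z\in\Gamma$, and $t_v=t'_v$ otherwise. Then (F1) holds, and $t_ve_v=t'_ve'_v$ for all $v$, which gives (F2). The homomorphisms $\theta$ and $\theta'$ agree on bound variables, while $\theta'(z)=|e'|_z=\theta(\beta^\sharp z)$ for free $z$. Hence $\theta'=\theta\circ\beta^\sharp$. As the new labels are obtained from the old by $\beta^\sharp$, this gives (F3).

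(b) We use the framings just constructed. For $\ax$ and $\IL$, place at $\iota$ a letter with the prescribed number and with degree $g$. For $\pass$, prescribe the degree $\theta_0(x)$ for the stoup of the premise, and for $\tL$ prescribe $g\theta_0(y)^{-1}$. For $\hL$, first choose a state for the side premise; if this gives $B$ the degree $k$, prescribe $gk$ for the stoup of the main premise. For $\hR$ and $\tR$, prescribe $g$. In all these cases, use the restrictions of $\theta_0$ for the premises. For $\br$, choose $e'$ for the homomorphism $\theta_0\circ\beta^\sharp$, and put $e=\beta^{-1}(e')$.
\end{proof}

\begin{proposition}\label{prop:invariant}
If two derivations of a sequent have values $f$ and $f'$ with $E(f)=E(f')$, then they have the same net.
\end{proposition}

\begin{proof}
Let the nets be $N$ and $N'$. Choose a generic $e\in\sem f$ with a framing $t$ relative to $N$, in such a way that $\theta$ is injective in the braided case. Since $e\in\sem{f'}$, it also has a framing $t'$ relative to $N'$. By (F2), the numbers of the letters in $e_p$ list the fibre of $p$ in order, for either net, and the arrows of either net are those of $e$. So the nets can differ only in their labels, and we may assume that we are in the braided case.

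We have $t_o=t'_o$. Suppose that $t_p=t'_p$ for an output $p$. Then $t_xe_x=t'_xe_x$ for each $x$ in the fibre of $p$, by (F2), and so $t_x=t'_x$, as $G$ acts freely on letters. If $q$ is called at $p$, its parent is $p$ or lies in the fibre of $p$, so $t_q=t'_q$ by (F1). By (N2) it follows that $t=t'$. The two framings therefore have the same $\theta$, and (F3) shows that corresponding labels have the same image under it. Since $\theta$ is injective, they are equal.
\end{proof}

By Propositions~\ref{prop:cut} and~\ref{prop:invariant}, each map $f$ for a sequent has a well-defined net $N(f)$, which depends only on $E(f)$.

\section{The free structures}\label{sect:free}

\subsection{Uniqueness}

We begin by removing braids from the end of a derivation.

\begin{lemma}\label{lem:last}
If $N(f)$ is combed, then $f$ has a derivation whose last rule is not $\br$.
\end{lemma}

\begin{proof}
Merging consecutive braids, write $f=f'\circ\beta$, where $f'$ has a derivation ending in a rule other than $\br$. If this rule is $\ax$ or $\IR$, then $\beta$ is the empty braid. If it is $\IL$, $\tL$, or $\hR$, we can apply $\beta$ to the premise instead, adding an uncrossed strand where necessary. Otherwise, $\beta=b(N(f'))^{-1}$ by \eqref{eq:comb}, and so $\beta$ is a sum as in \eqref{eq:sum}. Its summands can be applied to the premises, by naturality and Lemma~\ref{lem:hat}(d).
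\end{proof}

Consider a net on $\seq S{\Gamma,\Theta}{AB}$. Let $q$ be the head of $B$, and put $T=U(\call(q))$. Say that the net \emph{splits} if:
\begin{itemize}
\item the free variables in $T$ are exactly those in $\Theta$, and no member of $T$ is born at $o$;
\item the labels of variables in $T$ involve only variables in $T$, and the other labels involve none of these.
\end{itemize}
The net of $\tR(f_1,h)$ splits, with $T$ the set of variables of the side premise. The converse is the key step.

\begin{lemma}\label{lem:split}
If $N(f)$ splits, then $f=\tR(f_1,h)$ for some maps $f_1$ for $\seq S\Gamma A$ and $h$ for $\seq-\Theta B$.
\end{lemma}

\begin{proof}
We use induction on the size of the sequent. Put $N=N(f)$. Since $\call(q)$ is first in $R(o)$, the members of $T$ come last in the reading order. We claim that $b(N)=\beta_1+\beta_2$ for braids with domains $\Gamma$ and $\Theta$. This is now clear except in the braided case. There, applying $\pi$ to (N5) gives
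$$\Bigl(\prod_{z\in\Gamma}\pi(a_z)\Bigr)\Bigl(\prod_{z\in\Theta}\pi(a_z)\Bigr)=\prod\Gamma\cdot\prod\Theta,$$
where the products on the left are in reading order. On each side the first factor lies in the subgroup generated by $\Gamma$, and the second in that generated by $\Theta$. Corresponding factors are therefore equal, and Lemma~\ref{lem:artin}, applied to each, proves the claim.

The net of $f\circ b(N)^{-1}$ is combed and still splits. If this map is $\tR(f_1,h)$, then $f=\tR(f_1\circ\beta_1,h\circ\beta_2)$. So we may suppose that $N$ is combed. By Lemma~\ref{lem:last}, $f$ has a derivation ending with $\tR$ or a left rule. In the first case, the context of the side premise consists of the free variables in $T$, so it is $\Theta$ and we are done.

In the second case, compare the main premise $f'$ with the conclusion. The variables removed from the context by $\pass$ or $\hL$ lie in $U(e)$ for an event $e\ne\call(q)$ at $o$, so are not in $T$. The variable added to the front of the context by $\tL$ is born at $o$, so is not in $T$ either. Thus the context of $f'$ has the form $\Gamma',\Theta$, the net of $f'$ splits with the same $T$, and $f=f'\circ(u\Theta)$ for some morphism $u$. By induction $f'=\widehat h\circ(f_1'\Theta)$, whence $f=\widehat h\circ((f_1'\circ u)\Theta)$.
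\end{proof}

\begin{proposition}\label{prop:unique}
Two maps for a sequent which have the same net are equal.
\end{proposition}

\begin{proof}
Let $N(f)=N(f')=N$, and use induction on size. Composing both maps with $b(N)^{-1}$, we may suppose that $N$ is combed. It suffices to show that $f$ and $f'$ are obtained by the same instance of a rule other than $\br$. For then their premises have the same nets, and are equal by induction.

If $S$ is $I$ or a tensor product, or if $C$ is a hom, we can use $\IL$, $\tL$, or $\hR$, since each of these is a bijection from maps for its premise to maps for its conclusion. Otherwise, choose derivations as in Lemma~\ref{lem:last}. If one of them ends with $\tR$, then $N$ splits, and by Lemma~\ref{lem:split} both maps are obtained by this instance of $\tR$.

If neither does, the last rule is determined by the sequent. It is $\ax$ if $S$ is an atom, and $\hL$ if $S$ is a hom. If $S$ is empty, it is $\IR$ or $\pass$ according as the context is empty or not. For $\ax$ the arrow $\xi$ is part of $N$. For $\hL$ the context of the side premise is determined by $N$, as it consists of the free variables in $U(\call(q))$.
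\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Every wide net is the net of a derivation.
\end{proposition}

\begin{proof}
Let $N$ be a wide net on $\seq S\Gamma C$, and use induction on size. Thanks to $\br$, we may suppose that $N$ is combed. If $S=I$, deleting $\iota$ gives a wide net on $\seq-\Gamma C$, and we apply $\IL$ to a derivation of it. So suppose that $S\ne I$.

If there are no events at $o$, then $o$ is the only output by (N2). There are no variables, since each would be used at $o$. By (N1), $N$ is then the net of $\ax$ or $\IR$.

Otherwise, by (N4), some event $e$ at $o$ receives no edge. It is the first entry of $L(o)$ or of $R(o)$. If it is first in $R(o)$, it is the birth or call of the last child of $o$. Suppose that it is first in $L(o)$. By (N1), $L(o)$ would be empty if $S$ were an atom. So either $S$ is empty and $e$ is a use, or $e$ is the birth or call of the last child of $\iota$.

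\subsubsection*{Case 1: $e=\birth(y)$}
Either $S=AB$ or $C=A/B$, with $y$ the head of $B$. Regarding $y$ as free gives data on the premise of $\tL$ or $\hR$. These inherit (N1)--(N4), and satisfy (N5) by \eqref{eq:weights}. Apply the rule to a derivation of this wide net.

\subsubsection*{Case 2: $e=\use(x)$}
Any bound variable occurring in $a_x$ would be born at $o$, by (N3), and would give an edge into $e$. So there is none. Hence $x$ is free, and $a_x=\pi(a_x)=x$. Moreover $x$ is first in the reading order, and so first in $\Gamma$. Move $W(x)$ into the stoup, and regard $x$ as an extra generator. By \eqref{eq:weights} this gives a wide net on the premise of $\pass$, and we apply that rule.

\subsubsection*{Case 3: $e=\call(q)$}
Either $S=A/B$ or $C=AB$, with $q$ the head of $B$. Put $T=U(e)$, and let $P$ consist of $T$ together with the outputs $p\ge q$. Suppose that a bound variable $y$, born at $p$, occurs in $a_x$. We claim that
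\begin{equation}\label{eq:scope}
x\in T\iff q\le p.
\end{equation}
By (N3) we have $p\le\phi(x)$, so $q\le p$ implies $x\in T$. Conversely, if $x\in T$ then $p$ and $q$ both lie on the path from $o$ to $\phi(x)$, so either $q\le p$ or $p=o$. The latter would give an edge from $\birth(y)$ to $e$. This proves the claim.

Taking $x=y$ in \eqref{eq:scope}, we see that a bound variable lies in $P$ just when its parent does. The same is true of each output other than $o$ and $q$, by the definition of $\le$. Neither $o$ nor $\iota$ is in $P$. Hence $P$ consists of the vertices of $B$ and of the words $W(z)$ for free $z\in T$. These $z$ are consecutive in the reading order, and so in $\Gamma$. They come first if $e$ is in $L(o)$, and last if $e$ is in $R(o)$.

Thus $P$ and its complement are the sets of vertices of the side and main premises of an instance of $\hL$ or $\tR$. The function $\phi$ respects this partition. By \eqref{eq:scope}, a label in one part involves no bound variable of the other part. We regard the free variables of the other part as extra generators. Each part then inherits (N1)--(N4).

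It remains to check (N5), in the planar and braided cases. Number the two parts so that $\Gamma=\Gamma_1,\Gamma_2$. As in \eqref{eq:weights}, condition (N5) for $N$ reads
$$\textstyle w_1w_2=\prod\Gamma_1\cdot\prod\Gamma_2,$$
where $w_i$ is the element which appears in (N5) for part $i$. Apply the endomorphism which sends the bound variables of part $2$ to $1$ and fixes the other generators. It fixes $w_1$ and the right-hand side. It sends $w_2$ to $\pi(w_2)$, which is $\prod\Gamma_2$ because $N$ is combed. Hence $w_1=\prod\Gamma_1$, and then also $w_2=\prod\Gamma_2$. Both parts are therefore wide nets, and by induction they are the nets of derivations. Applying $\hL$ or $\tR$ gives $N$.
\end{proof}

\subsection{Coherence}

Propositions~\ref{prop:unique} and~\ref{prop:exist} together give the main result.

\begin{theorem}\label{thm:main}
Let $\F$ be the free planar, braided, or symmetric skew monoidal closed category on a small category $\XX$. For all words $A$ and $C$, the assignment $f\mapsto N(f)$ is a bijection from $\F(A,C)$ to the set of nets on $\seq A{}C$. The same holds for the free structure $\F_0$ without homs, when $A$ and $C$ do not contain $/$.
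\end{theorem}

Since $N(f)$ depends only on $E(f)$, we also have:

\begin{corollary}\label{cor:faithful}
The structure-preserving functors from $\F$ and $\F_0$ to $\V^M$ are faithful.
\end{corollary}

So an equation between canonical maps follows from the axioms if and only if it holds in the single model $\V^M$. The six free structures can also be compared with one another, since the functors mentioned below preserve derivations and their nets.

\begin{corollary}\label{cor:compare}
The canonical functor $\F_0\to\F$ is fully faithful in each of the three cases. The canonical functors from the planar free structures to the braided and symmetric ones are faithful.
\end{corollary}

\section{Composition, the word problem, and ordinals}\label{sect:consequences}

\subsection{Composition}

In every case, the composite of two nets can be computed by deriving them as in Proposition~\ref{prop:exist} and eliminating the cut. In the planar and symmetric cases there is a direct rule. Given $f\colon A\to B$ and $g\colon B\to C$, each vertex of $B$ is an output for one of the two nets and an input for the other.

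\begin{proposition}\label{prop:compose}
In the planar and symmetric cases, the fibre of an output $p$ in $N(g\circ f)$ is found as follows. Start with the fibre of $p$ in $N(f)$ or $N(g)$, and repeatedly replace each vertex of $B$ by its own ordered fibre. If $p$ is an atom, its arrow is the composite of the arrows met along the way.
\end{proposition}

\begin{proof}
Each vertex has at most one image under the two functions, and $p$ has none. So no vertex appears twice, and the process stops. Take a generic state in $\sem{g\circ f}$. It extends to the vertices of $B$ so as to give states in $\sem f$ and $\sem g$. As $G$ is trivial, repeated use of (F2) expresses $e_p$ as the product of the $e_x$ over the list just constructed, and gives the stated composite of arrows. By (F2) for $g\circ f$, this list is the fibre of $p$.
\end{proof}

\subsection{The word problem}

An \emph{expression} is a term built from the generating morphisms of Section~\ref{sect:axioms}, with their subscripts written out, by composition, tensor product, and transposition.

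\begin{theorem}\label{thm:poly}
Let $\XX$ be discrete. In each of the six free structures, it can be decided in polynomial time whether two expressions denote the same morphism.
\end{theorem}

\begin{proof}
The last paragraph of the proof of Proposition~\ref{prop:cut} turns an expression into a derivation with cuts, of polynomial size. Let $r$ be the number of its rules other than cuts. Eliminate the cuts, starting with those furthest from the conclusion, as in that proof.

No step increases $r$. Every braid which occurs is a single crossing of two adjacent blocks of strands, since this form is preserved by Lemma~\ref{lem:hat}(e) and by adding uncrossed strands. A cut on $A$ gives rise to at most one cut of each kind for each occurrence of a subword of $A$, and each of these is moved past at most $r$ rules. So in polynomial time we obtain a cut-free derivation with at most $r$ rules. Its contexts have length at most $r$, since each member of a context is eventually removed by a $\pass$. It therefore contains at most $r^3$ elementary crossings.

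The ordered fibres of the net can now be read off, which by Theorem~\ref{thm:main} settles the planar and symmetric cases. In the braided case, follow the derivation from its conclusion towards the axioms. Give each variable its own generator as colour when it first appears in a context, and propagate colours through the crossings. Then $a_x$ is the colour of $x$ when it enters the stoup. Each crossing defines one new colour as a product of three earlier colours or their inverses, so the labels are given by straight-line programs of polynomial size. Equality of two elements of a free group of rank two, presented by straight-line programs, is decidable in polynomial time \cite{Lohrey,Schleimer}. Embedding $F$ in that group by sending its $i$-th generator to $c^idc^{-i}$ completes the proof.
\end{proof}

\subsection{Words without homs}

Let $A$ and $C$ be words not containing $/$. The inputs of $\seq A{}C$ are the vertices of $A$, and the outputs are those of $C$. Write $x\preceq y$ if $x$ is equal to $y$ or is an ancestor of it.

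\begin{proposition}\label{prop:trees}
For such words, the symmetric nets are the data satisfying {\rm(N1)} in which $\phi$ preserves $\preceq$, and the order on each fibre extends $\preceq$. The planar nets are the data satisfying {\rm(N1)} in which $\phi$ preserves both $\preceq$ and the left-to-right order, and each fibre is ordered from left to right.
\end{proposition}

\begin{proof}
The lists $L(p)$ contain no calls, and the lists $R(p)$ contain only calls. So (N2) holds, and $\le$ is the order $\preceq$ on $C$. For a variable $y$ with parent $v$, condition (N3) says that $\phi(v)\preceq\phi(y)$. No edge leads from $R(p)$ to $L(p)$, so (N4) says that $v$ precedes $y$ whenever they lie in the same fibre. This proves the first statement.

For a variable $x$ with children $c_1,\dots,c_k$, put $\bar x=x(c_1\cdots c_k)^{-1}$, and define $\bar\iota$ likewise but without the first factor. By induction, the product of the $\bar v$ over the vertices of $W(x)$, from left to right, is $x$. Thus the $\bar x$ generate $F$, and so form a basis, being equal in number to its rank. Also $\bar\iota^{\,-1}$ is their product from left to right. Now $w(o)$ is $\bar\iota$ times their product in reading order, so (N5) says that the reading order is the left-to-right order. But the reading order runs through the ordered fibres, taking the outputs from left to right. This gives the second statement.
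\end{proof}

Finally, take $\XX$ to be the terminal category. In the planar case, $f\mapsto\phi$ preserves composition by Proposition~\ref{prop:compose}, takes tensor products to ordinal sums, and takes $\alpha,\lambda,\rho$ to the structure maps of $\mathbf\Delta_\bot$. It is therefore the functor of Lack and Street \cite{LS}. We recover its faithfulness, and Proposition~\ref{prop:trees} describes its image in terms of trees, in place of the bracketing functions of \cite{BLfree}.

The category $\mathbf\Delta_\bot$ consists of free modules over the generic monoid in the simplex category, and in this form their theorem extends to the other two cases. Let $\mathcal D$ be the free strict monoidal category containing a monoid $D$, taken braided or symmetric as appropriate. Its morphisms consist of a braid or permutation followed by an order-preserving map.

\begin{corollary}
For the free planar, braided, or symmetric skew monoidal category $\F_0$ on one object, the structure-preserving functor $\F_0\to\mathcal D^D$ which sends the generator to $D$ is faithful.
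\end{corollary}

\begin{proof}
The monoid $M$ determines a strong monoidal functor $\mathcal D\to\V$ which preserves any braiding, and hence a functor $\mathcal D^D\to\V^M$. Its composite with $\F_0\to\mathcal D^D$ is isomorphic to $E$, which is faithful by Corollary~\ref{cor:faithful}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} E. Artin, \emph{Theorie der Z\"opfe}, Abh. Math. Sem. Univ. Hamburg \textbf{4} (1925), 47--72.

\bibitem{Birman} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem{BCST} R. F. Blute, J. R. B. Cockett, R. A. G. Seely, and T. H. Trimble, \emph{Natural deduction and coherence for weakly distributive categories}, J. Pure Appl. Algebra \textbf{113} (1996), 229--296.

\bibitem{Bourke} J. Bourke, \emph{Skew structures in 2-category theory and homotopy theory}, J. Homotopy Relat. Struct. \textbf{12} (2017), 31--81.

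\bibitem{BLfree} J. Bourke and S. Lack, \emph{Free skew monoidal categories}, J. Pure Appl. Algebra \textbf{222} (2018), 3255--3281.

\bibitem{BLmulti} J. Bourke and S. Lack, \emph{Skew monoidal categories and skew multicategories}, J. Algebra \textbf{506} (2018), 237--266.

\bibitem{BLbraid} J. Bourke and S. Lack, \emph{Braided skew monoidal categories}, Theory Appl. Categ. \textbf{35} (2020), 19--63; arXiv:1712.08276.

\bibitem{BLobbia} J. Bourke and G. Lobbia, \emph{The symmetric skew monoidal structure of Gray-categories}, arXiv:2610.31410.

\bibitem{FY} P. J. Freyd and D. N. Yetter, \emph{Braided compact closed categories with applications to low dimensional topology}, Adv. Math. \textbf{77} (1989), 156--182.

\bibitem{Girard} J.-Y. Girard, \emph{Linear logic}, Theoret. Comput. Sci. \textbf{50} (1987), 1--101.

\bibitem{Hrel} M. Hasegawa, \emph{A quantum double construction in Rel}, Math. Structures Comput. Sci. \textbf{22} (2012), 618--650.

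\bibitem{Hlam} M. Hasegawa, \emph{A braided lambda calculus}, arXiv:2112.14965.

\bibitem{HH} W. Heijltjes and R. Houston, \emph{Proof equivalence in MLL is PSPACE-complete}, Log. Methods Comput. Sci. \textbf{12} (2016); arXiv:1510.06178.

\bibitem{Hughes} D. J. D. Hughes, \emph{Simple free star-autonomous categories and full coherence}, J. Pure Appl. Algebra \textbf{216} (2012), 2386--2410.

\bibitem{KM} G. M. Kelly and S. Mac~Lane, \emph{Coherence in closed categories}, J. Pure Appl. Algebra \textbf{1} (1971), 97--140.

\bibitem{LS} S. Lack and R. Street, \emph{Triangulations, orientals, and skew monoidal categories}, Adv. Math. \textbf{258} (2014), 351--396; arXiv:1302.4488.

\bibitem{Lamarche} F. Lamarche, \emph{Proof nets for intuitionistic linear logic: essential nets}, INRIA research report, 2008.

\bibitem{Lohrey} M. Lohrey, \emph{Word problems and membership problems on compressed words}, SIAM J. Comput. \textbf{35} (2006), 1210--1240.

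\bibitem{Pentus} M. Pentus, \emph{Product-free Lambek calculus and context-free grammars}, J. Symbolic Logic \textbf{62} (1997), 648--660.

\bibitem{Schleimer} S. Schleimer, \emph{Polynomial-time word problems}, Comment. Math. Helv. \textbf{83} (2008), 741--765.

\bibitem{Street} R. Street, \emph{Skew-closed categories}, J. Pure Appl. Algebra \textbf{217} (2013), 973--988.

\bibitem{Sz} K. Szlach\'anyi, \emph{Skew-monoidal categories and bialgebroids}, Adv. Math. \textbf{231} (2012), 1694--1730.

\bibitem{UVW} T. Uustalu, N. Veltri, and C.-S. Wan, \emph{Proof theory of skew non-commutative MILL}, arXiv:2204.06727.

\bibitem{UVZ} T. Uustalu, N. Veltri, and N. Zeilberger, \emph{The sequent calculus of skew monoidal categories}, in: Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics, Springer, 2021, 377--406.

\bibitem{Vsym} N. Veltri, \emph{Coherence via focusing for symmetric skew monoidal categories}, Proceedings of WoLLIC 2021, Springer, 2021.

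\bibitem{Vmulti} N. Veltri, \emph{Maximally multi-focused proofs for skew non-commutative MILL}, Proceedings of WoLLIC 2023, Springer, 2023.

\bibitem{VW} N. Veltri and C.-S. Wan, \emph{Semi-substructural logics with additives}, arXiv:2404.14922.

\end{thebibliography}

\end{document}
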